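\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bd}{\partial}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Exit paths and the intersection homology of the neighborhoods of pure subsets}
\author{Claude}
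\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct Leray-Serre-type spectral sequences for the intersection homology of the neighborhoods and deleted neighborhoods of any closed union of strata in any homotopically stratified metric space with finitely many strata. The strata need not be manifolds, and no regular or approximate tubular neighborhood is assumed to exist. The intersection homology modules of the neighborhoods form a stable inverse system, whose limit is the abutment; an example shows that the limit need not be attained by any one neighborhood. As an application, we prove Poincar\'e duality for intersection homology on all manifold homotopically stratified spaces, removing the neighborhood hypothesis from a theorem of Friedman. The strata may even be homology manifolds.
\end{abstract}

\tableofcontents

\section{Introduction}

Our goal is a Leray-Serre-type spectral sequence for the intersection homology near a pure subset (a closed union of strata) of a homotopically stratified space, under no hypothesis other than Quinn's two axioms \cite{Q1}. The model is a theorem of Friedman \cite{F03}. If $Y$ is the bottom stratum of a stratified PL-pseudomanifold, with link $L$ and open regular neighborhood $N$, that theorem gives spectral sequences from the homology of $Y$, with local coefficients $IH_*(L)$ and $IH_*(cL)$, to $IH_*(N-Y)$ and $IH_*(N)$. Friedman later treated pure subsets of manifold homotopically stratified spaces (MHSSs). He did so first for triangulable $Y$ with a cylindrical neighborhood \cite{F05}, and then, with sheaf-theoretic $E^2$ terms, whenever $Y$ has a nearly stratum-preserving deformation retract neighborhood (NSDRN) \cite{F07}.

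Each of these results starts from a neighborhood that deforms to $Y$ within itself. Quinn's axioms provide less, namely a deformation of a small neighborhood within a larger one. The general existence theorem for good neighborhoods, Hughes's Approximate Tubular Neighborhood Theorem \cite{Hu02}, requires manifold strata, compactness conditions, and non-minimal strata of dimension at least five. For this reason, Poincar\'e duality on an MHSS is proved in \cite{F09} only when the space has ``sufficiently many local approximate tubular neighborhoods.''

We dispense with good neighborhoods altogether. An \emph{exit path} is a path that lies in a single stratum except possibly at time $0$. For $y\in Y$, let $P_y$ be the space of exit paths that start at $y$, and let $P^\circ_y$ consist of those that end outside $Y$. These spaces take the place of $cL$ and $L$. Exit paths in $Y$ act on their intersection homology, and this yields systems of coefficients $\mc{IH}^{\bar p}_q(P)$ and $\mc{IH}^{\bar p}_q(P^\circ)$. The homology of $Y$ with such coefficients is computed from exit simplices; it is ordinary homology with local coefficients if $Y$ is one stratum. Our main result is the following.

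\begin{theorem}[Theorem \ref{T: main}]
Let $X$ be a homotopically stratified metric space with finitely many strata, and let $Y$ be a pure subset. Fix any perversity $\bar p$ and any local coefficient system $\mc G$ on the complement of the singular set. As $N$ runs through the neighborhoods of $Y$, the inverse systems $IH^{\bar p}_i(N-Y;\mc G)$ and $IH^{\bar p}_i(N;\mc G)$ are stable, and there are first quadrant spectral sequences
\begin{align*}
\bar E^2_{p,q}=H_p(Y;\mc{IH}^{\bar p}_q(P^\circ))&\Longrightarrow \varprojlim IH^{\bar p}_{p+q}(N-Y;\mc G),\\
E^2_{p,q}=H_p(Y;\mc{IH}^{\bar p}_q(P))&\Longrightarrow \varprojlim IH^{\bar p}_{p+q}(N;\mc G).
\end{align*}
The inclusions $N-Y\subset N$ are covered by a map of spectral sequences, given on $E^2$ by the inclusions $P^\circ_y\subset P_y$. If $Y$ has an NSDRN, the two limits are the corresponding modules of that neighborhood.
\end{theorem}

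Stability means in particular that the limit is the image of $IH_i(N')\to IH_i(N)$ for suitably small $N'\subset N$. We do not assume that $X$ is locally compact or that its strata are manifolds, or even locally contractible. One might hope to replace the limit by a well-chosen single neighborhood. The appendix shows that this is impossible, even for a compact space with two strata. We do not decide whether such an example exists with manifold strata, and none of our results depends on the answer.

Stability turns out to be all that sheaf theory needs, and we obtain duality with no neighborhood hypothesis.

\begin{theorem}[see Theorem \ref{T: duality}]
Let $X$ be an $n$-dimensional, locally compact, separable, homotopically stratified space whose strata are manifolds, or more generally ANR homology manifolds. For every perversity, the sheaf of singular intersection chains is constructible and is isomorphic in the derived category to the Deligne sheaf. If $\bar p$ and $\bar q$ are complementary and $\mc G$ is a local system of vector spaces over a field $F$, then
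\[
IH^{\bar q,\infty}_{n-i}(X;\Hom(\mc G,F)\otimes\mc O)\cong\Hom(IH^{\bar p}_i(X;\mc G),F),
\]
where $\mc O$ is the orientation sheaf and $\infty$ indicates closed supports. Duality holds over a principal ideal domain under the Goresky-Siegel torsion condition.
\end{theorem}

The definition of an MHSS in \cite{F07,F09} also requires the local homotopy links to be compactly dominated. We do not assume this; the finite generation of their intersection homology is instead a consequence of duality.

The argument is organized as follows. Section \ref{S: IH} lists the properties of intersection chains that we use. In Section \ref{S: paths}, we compose exit paths, using results of Quinn and Hughes, and compare neighborhoods with path spaces. Section \ref{S: coeff} introduces the coefficient systems and a double complex, and in Section \ref{S: theorem} we prove the main theorem by induction over the strata. Section \ref{S: duality} treats duality and closed supports.

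Several ingredients are borrowed. The comparison of neighborhood germs with path spaces is due to Quinn \cite{Q1,Q2}; see also \cite[Appendix]{F03}. Our composition lemma is close to a theorem of Miller \cite{Mi}. Coefficient systems on exit paths go back to MacPherson and were studied on homotopically stratified spaces by Woolf \cite{Wo}, and exit simplices are those of Lurie \cite[Appendix A]{Lu}. The double complex is modeled on Dress's construction of the Serre spectral sequence \cite{Dr}. General references for intersection homology are \cite{GM,Bo,Ki}.

\section{Intersection homology of spaces over a stratified space}\label{S: IH}

In this section, we fix our conventions and record three properties of singular intersection chains.

A \emph{stratified space} is a metric space $X$ partitioned into finitely many nonempty locally closed subsets, the \emph{strata}, such that the closure of each stratum is a union of strata. Strata need not be connected. They are partially ordered by $S\le T$ if $S\subset\bar T$. A \emph{pure subset} is a closed union of strata.

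We fix a filtration $\emptyset=X_{-1}\subset X_0\subset\dots\subset X_n=X$ by pure subsets and put $\codim S=k$ if $S\subset X_{n-k}-X_{n-k-1}$. The strata in $\Sigma=X_{n-1}$ are \emph{singular}. A \emph{perversity} $\bar p$ is any integer-valued function on the singular strata, and its \emph{complement} is
\[
\bar q(S)=\codim S-2-\bar p(S).
\]
We also fix a commutative ring $R$ and a local system $\mc G$ of $R$-modules on $X-\Sigma$.

A \emph{space over $X$} is a Hausdorff space $E$ with a map $e:E\to X$, along which we pull back all of these data. Thus a simplex $\sigma:\Delta^i\to E$ is \emph{allowable} if, for every singular $S$, the set $(e\sigma)^{-1}(S)$ lies in the $i-\codim S+\bar p(S)$ skeleton of $\Delta^i$. A coefficient of $\sigma$ is a lift of $e\sigma$ to $\mc G$ over $(e\sigma)^{-1}(X-\Sigma)$. The complex $IC_*(E)$ consists of the finite chains $\xi$ such that all simplices of $\xi$ and $\bd\xi$ are allowable, and its homology is $IH_*(E)=IH^{\bar p}_*(E;\mc G)$. This is the theory of \cite{F07b,F10}. For traditional perversities and $X_{n-1}=X_{n-2}$, it is the one used in \cite{F03}.

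A map over $X$ is an \emph{equivalence} if it is a stratum-preserving homotopy equivalence. The inverse and the homotopies must preserve the strata but need not commute with $e$. A functor on spaces over $X$, of either variance, is \emph{invariant} if it carries equivalences to isomorphisms. Since $E\times I\to E$ is an equivalence, an invariant functor takes the same value on maps that are homotopic over $X$.

Given a pure subset $Z$, we let $\C(E)$ stand for any one of the complexes
\begin{equation}\label{E: three}
IC_*(E-e^{-1}Z),\qquad IC_*(E),\qquad IC_*(E)/IC_*(E-e^{-1}Z),
\end{equation}
and we write $\Hs_*(E)$ for its homology.

\begin{lemma}\label{L: chains}
\begin{enumerate}
\item $\Hs_*$ is invariant.
\item If $U$ and $V$ are open in $E$, then $\C(U)+\C(V)\subset\C(U\cup V)$ is a quasi-isomorphism. Hence there are Mayer-Vietoris sequences.
\item Regard $\Delta^p\times E$ as a space over $X$ through $E$, and let $\iota_p$ be the identity simplex of $\Delta^p$. The shuffle product $\xi\mapsto\iota_p\times\xi$ maps $\C_q(E)$ to $\C_{p+q}(\Delta^p\times E)$ and satisfies the usual boundary formula.
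\end{enumerate}
\end{lemma}
\begin{proof}
For $IC_*$, parts (1) and (2) are \cite[Corollary 2.3]{F03} and \cite[Lemma 2.4 and Proposition 2.9]{F07b}. Their proofs check allowability one stratum at a time and use no restriction on the perversity; see \cite[\S2]{F10}. For (3), each shuffle simplex maps onto $\Delta^q$ by a simplicial surjection $\Delta^{p+q}\to\Delta^q$, and the preimage of the $r$-skeleton lies in the $(r+p)$-skeleton. So products of allowable simplices are allowable, and the boundary formula shows that $\bd(\iota_p\times\xi)$ is allowable as well. The statements for the other two complexes follow by restriction and the five lemma.
\end{proof}

Finally, let $\{M_N\}$ be an inverse system of modules indexed by the neighborhoods of some set. We call it \emph{stable with value $M$} if there are compatible maps $\epsilon_N:M\to M_N$, injective for all sufficiently small $N$, such that every $N$ contains an $N'$ for which $M_{N'}\to M_N$ has the same image as $\epsilon_N$. In this case $M\cong\varprojlim M_N$.

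\section{Homotopically stratified spaces and their path spaces}\label{S: paths}

An \emph{exit path} is a path $\omega:I\to X$ such that $\omega((0,1])$ lies in one stratum. Let $P$ be the space of exit paths, with the uniform metric, and set $\pi(\omega)=\omega(0)$ and $e(\omega)=\omega(1)$. We regard $P$ as a space over $X$ by means of $e$. The constant path at $x$ is $c_x$. For $0\le a\le b\le1$, the path $\omega_{[a,b]}(t)=\omega(a+t(b-a))$ is again an exit path.

Let $Y\subset N'\subset N$. A \emph{nearly stratum-preserving deformation} of $N'$ to $Y$ in $N$ is a map $r:N'\times I\to N$ such that each track $r_x=r(x,\cdot)$ is an exit path from a point of $Y$ to $x$, and $r_y=c_y$ for $y\in Y$. We call $Y$ \emph{tame} in $X$ if some neighborhood of $Y$ has such a deformation in $X$. Restricting $r$, we then see that every neighborhood $N$ contains an open neighborhood $N'$ that deforms to $Y$ in $N$. A neighborhood $N$ is an \emph{NSDRN} if we can take $N'=N$.

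\begin{definition}[Quinn \cite{Q1}]
A stratified space is \emph{homotopically stratified} if, whenever $S<T$, the stratum $S$ is tame in $S\cup T$, and $\pi$ is a fibration from the space of exit paths that start in $S$ and end in $T$ to $S$.
\end{definition}

Locally cone-like spaces, and in particular stratified pseudomanifolds, satisfy the two conditions \cite{Q2}.

\begin{remark}
In \cite{F03,F07,F09}, the strata are the sets $X_i-X_{i-1}$, and a pure subset is a closed union of their components. This setting is included in ours. When the strata are locally path connected, Quinn's conditions imply that the closure of a union of components of one stratum meets each lower stratum in a union of components. Working downward from the top, we can therefore cut each $X_i-X_{i-1}$ into finitely many open and closed pieces so as to obtain a stratification in our sense, in which any given closed union of components is pure.
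\end{remark}

From now on, $X$ is homotopically stratified. We use two published facts about such spaces.

\begin{theorem}[Quinn, Hughes]\label{T: QH}
\begin{enumerate}
\item Every pure subset is tame in $X$.
\item The map $\pi:P\to X$ is a stratified fibration. That is, let $F:Z\times I\to X$ be a homotopy each of whose tracks lies in one stratum. Then any lift of $F|Z\times0$ to $P$ extends to a lift $\tilde F$ of $F$ such that each track of $e\tilde F$ lies in one stratum.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Proposition 3.2]{Q1} and \cite[Theorem 6.3]{Hu99}. Part (2) is \cite[Theorem 6.1]{Hu99}. It also follows from the version for stratified homotopy links \cite[Corollary 6.2]{Hu99}, applied to the pure subset $X\times0$ of $X\times[0,1)$.

We will shrink paths by means of the following observation.
\begin{equation}\label{E: shrink}
\parbox{0.85\textwidth}{If $Z$ is a metric space and $W\subset Z\times I$ is an open set containing $Z\times0$, there is a continuous $\rho:Z\to(0,1]$ with $z\times[0,\rho(z)]\subset W$ for all $z$.}
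\end{equation}
Indeed, take the minimum of $1$ and half the distance from $(z,0)$ to the complement of $W$.

The concatenation of two exit paths need not be an exit path. The next lemma supplies a substitute.

\begin{lemma}\label{L: compose}
Let $P^{(2)}=\{(\gamma,\omega)\in P\times P:\gamma(1)=\omega(0)\}$. There is a continuous map $\Lambda:P^{(2)}\times I\to P$ such that $\Lambda(\gamma,\omega,s)$ runs from $\gamma(s)$ to $\omega(1)$ and $\Lambda(\gamma,\omega,1)=\omega$.
\end{lemma}
\begin{proof}
Write $z=(\gamma,\omega)$. We apply Theorem \ref{T: QH}(2) to $(z,s)\mapsto\gamma(s)$ on the intervals $[1/2,1]$, $[1/3,1/2],\dots$ in turn. This gives $H:P^{(2)}\times(0,1]\to P$ such that $H(z,1)=\omega$, $H(z,s)(0)=\gamma(s)$, and $H(z,s)(t)$ lies in the stratum of $\omega(1)$ for $t>0$.

By \eqref{E: shrink}, there is a continuous $\rho_0(z,s)\in(0,1]$ such that $H(z,s)(t)$ is within distance $s$ of $\gamma(s)$ for $t\le\rho_0(z,s)$. Put $\rho=\max(\rho_0,2s-1)$ and
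\[
g(z,s,t)=H(z,s)(t\rho(z,s))\quad(s>0),\qquad g(z,0,t)=\gamma(0).
\]
For $s\le1/2$, the point $g(z,s,t)$ is within $s$ of $\gamma(s)$, so $g$ is continuous. We have $g(z,s,0)=\gamma(s)$ and $g(z,1,t)=\omega(t)$, and $g(z,s,t)$ lies in the stratum of $\omega(1)$ when $s,t>0$. Hence $\Lambda(z,s)(t)=g(z,s+(1-s)t,t)$ has the required properties.
\end{proof}

We write $\gamma\cdot\omega=\Lambda(\gamma,\omega,0)$, an exit path from $\gamma(0)$ to $\omega(1)$. For constant $\gamma$, the map $\Lambda$ provides a homotopy
\begin{equation}\label{E: unit}
c_{\omega(0)}\cdot\omega\simeq\omega
\end{equation}
that fixes both endpoints and is continuous in $\omega$.

By a \emph{base} we mean a Hausdorff space $A$ with a map $f:A\to X$; maps of bases commute with these maps. Set
\[
P_A=\{(a,\omega)\in A\times P: f(a)=\omega(0)\},
\]
which is a space over $X$ by means of $e$. In particular, $P_x$ is the space of exit paths starting at $x$. An exit path $\gamma$ defines a map $\gamma^*:P_{\gamma(1)}\to P_{\gamma(0)}$ over $X$ by $\omega\mapsto\gamma\cdot\omega$.

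\begin{lemma}\label{L: cylinder}
Let $f:A\times I\to X$ be a base whose tracks $f_a$ are exit paths. Then $P_{A\times0}\subset P_{A\times I}$ is a homotopy equivalence over $X$. If $\gamma$ is a path in a single stratum, then $\gamma^*$ is a homotopy equivalence over $X$.
\end{lemma}
\begin{proof}
Put $F_u(a,s,\omega)=(a,us,(f_a)_{[us,s]}\cdot\omega)$. The map $F_0$ lands in $P_{A\times0}$, and $F_1$ is homotopic to the identity by \eqref{E: unit}. Both homotopies are over $X$ and carry $P_{A\times0}$ into itself, so $F_0$ is a homotopy inverse to the inclusion.

For the base $\gamma:I\to X$, the map $\gamma^*$ is the inclusion $P_{\gamma(1)}\subset P_I$ followed by $F_0$. If $\gamma$ lies in one stratum, this inclusion is a homotopy equivalence over $X$ by the first statement applied to the reverse of $\gamma$.
\end{proof}

We now compare path spaces with neighborhoods.

\begin{proposition}\label{P: germ}
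Let $h$ be an invariant functor with values in modules.
\begin{enumerate}
\item For open $U\subset X$, the map $U\to P_U$, $x\mapsto c_x$, is an equivalence.
\item Let $Y$ be any tame subset of $X$, and let $N$ run through its neighborhoods. If $h$ is covariant, then $\{h(N)\}$ is stable with value $h(P_Y)$. If $h$ is contravariant, then $\varinjlim h(N)\cong h(P_Y)$. In either case, the natural map between $h(N)$ and $h(P_Y)$ is an isomorphism when $N$ is an NSDRN.
\end{enumerate}
\end{proposition}
\begin{proof}
For any set $Y$ and any neighborhood $N$ of $Y$, let $P_Y(N)\subset P_Y$ consist of the paths in $N$. By \eqref{E: shrink}, there is $\rho:P_Y\to(0,1]$ with $\omega([0,\rho(\omega)])\subset N$. The homotopy $\omega_{[0,u+(1-u)\rho(\omega)]}$ preserves strata and carries $P_Y(N)$ into itself. So $P_Y(N)\subset P_Y$ is an equivalence. For $Y=N=U$, the homotopy $\omega_{[u,1]}$ deforms $P_U(U)$ onto the constant paths, and (1) follows.

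For (2), the maps $P_Y\supset P_Y(N)\xrightarrow{e}N$ define the natural map between $h(P_Y)$ and $h(N)$. Let $r$ deform $N'$ to $Y$ in $N$, and define $\hat r:N'\to P_Y(N)$ by $\hat r(x)=r_x$. Then $e\hat r$ is the inclusion $N'\subset N$. We claim that $\hat re:P_Y(N')\to P_Y(N)$ is homotopic over $X$ to the inclusion.

Given $\omega\in P_Y(N')$, consider the square $(a,b)\mapsto r(\omega(a),b)$ in $N$. The two edges where $ab=0$ map into $Y$, and the rest of the square maps into the stratum of $\omega(1)$. So the straight segment from any point of these two edges to $(1,1)$ gives an element of $P_Y(N)$ that ends at $\omega(1)$. The segment from $(0,1)$ gives $\omega$, and the segment from $(1,0)$ gives $\hat r(\omega(1))$. Moving the initial point along the two edges proves the claim.

For covariant $h$, the claim shows that $h(P_Y)\to h(N')$ is injective, and the equation for $e\hat r$ shows that $h(N')\to h(N)$ factors through $h(P_Y)\to h(N)$. This is stability. The contravariant case is dual. If $N'=N$, then $e$ and $\hat r$ are homotopy inverses over $X$.
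\end{proof}

For $x$ in a stratum $S$, the \emph{local homotopy link} $\mc L_x\subset P_x$ consists of the paths that leave $S$. If $x$ has a distinguished neighborhood $\R^m\times cL$, that neighborhood is an NSDRN of $\{x\}$. So the pair $(P_x,\mc L_x)$ then has the intersection homology of $(cL,L)$. The usual cone formula holds in general.

\begin{lemma}\label{L: cone}
Let $x$ lie in a singular stratum $S$. Then $IH_i(\mc L_x)\to IH_i(P_x)$ is an isomorphism for $i\le\bar q(S)$, and $IH_i(P_x)=0$ for $i>\bar q(S)$.
\end{lemma}
\begin{proof}
An allowable simplex of dimension at most $\bar q(S)+1$ misses $e^{-1}(S)=P_x-\mc L_x$. This gives the first assertion.

The contraction $(\omega,s)\mapsto\omega_{[0,s]}$ preserves strata for $s>0$. It assigns to each $i$-simplex $\sigma$ of $P_x$ a cone $c\sigma$ with apex $c_x$, and coefficients extend uniquely along the cone lines. If $\sigma$ is allowable, the only new condition on $c\sigma$ is that the apex be permitted to lie over $S$. This says $i+1-\codim S+\bar p(S)\ge0$, that is, $i>\bar q(S)$. The apex carries only the zero coefficient, so $\bd c\xi=\xi$ for every cycle $\xi$, even in degree $0$.
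\end{proof}

\section{Systems of coefficients induced by exit paths}\label{S: coeff}

Let $\Delta^p=[v_0,\dots,v_p]$. The \emph{height} of a point $t\in\Delta^p$ is the largest $j$ for which the barycentric coordinate $t_j$ is positive. Given a base $f:A\to X$, a singular simplex $\sigma:\Delta^p\to A$ is an \emph{exit simplex} if the stratum containing $f\sigma(t)$ depends only on the height of $t$. Faces of exit simplices are exit simplices. We write $\sigma_{ij}$ for the edge of $\sigma$ from $v_i$ to $v_j$.

\begin{definition}
A \emph{system of coefficients} $\mc M$ on $A$ assigns a module $\mc M_a$ to each point and a homomorphism $\gamma^*:\mc M_{\gamma(1)}\to\mc M_{\gamma(0)}$ to each exit $1$-simplex. Constant paths must give the identity, and $\sigma_{02}^*=\sigma_{01}^*\sigma_{12}^*$ for every exit $2$-simplex $\sigma$. We define $H_*(A;\mc M)$ as the homology of $C_p(A;\mc M)=\bigoplus_\sigma\mc M_{\sigma(v_p)}$, where $\sigma$ runs through the exit $p$-simplices and
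\[
\bd(m\sigma)=\sum_{i<p}(-1)^im\,d_i\sigma+(-1)^p(\sigma_{p-1,p}^*m)\,d_p\sigma.
\]
\end{definition}

If $f(A)$ lies in one stratum, every simplex is an exit simplex, and this is singular homology with local coefficients.

For an exit simplex $\sigma$, let $\Gamma_\sigma$ be the space of maps $\Phi:\Delta^p\to P$ such that $\pi\Phi=f\sigma$ and $e\Phi$ is constant. The constant value makes $\Gamma_\sigma$ a space over $X$. For $t\in\Delta^p$, we have the evaluation $\ev_t:\Gamma_\sigma\to P_{f\sigma(t)}$ and the path
\[
\gamma_t(s)=f\sigma((1-s)t+sv_p).
\]
This is an exit path, since $(1-s)t+sv_p$ has height $p$ for $s>0$.

\begin{lemma}\label{L: sections}
The map $\ev_{v_p}$ is a homotopy equivalence over $X$, and $\ev_t$ is homotopic over $X$ to $\gamma_t^*\ev_{v_p}$.
\end{lemma}
\begin{proof}
Define $G:P_{f\sigma(v_p)}\to\Gamma_\sigma$ by $G(\omega)(t)=\gamma_t\cdot\omega$. Then $\ev_{v_p}G\simeq\id$ by \eqref{E: unit}. For $\Phi\in\Gamma_\sigma$, put
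\[
\Phi_u(t)=(\gamma_t)_{[0,u]}\cdot\Phi((1-u)t+uv_p).
\]
We have $\Phi_1=G(\ev_{v_p}\Phi)$, and \eqref{E: unit} deforms $\Phi_0$ to $\Phi$. So $G$ is a homotopy inverse, and $\ev_t\simeq\ev_tG\ev_{v_p}=\gamma_t^*\ev_{v_p}$.
\end{proof}

Fix one of the functors $\C$ of \eqref{E: three}. The modules $\Hs_q(P_{f(a)})$ and the maps induced by the $\gamma^*$ form a system of coefficients $\mc I_q$ on $A$. Indeed, constant paths act trivially by \eqref{E: unit}. For an exit $2$-simplex, the lemma gives $\sigma_{02}^*\ev_{v_2}\simeq\ev_{v_0}\simeq\sigma_{01}^*\ev_{v_1}\simeq\sigma_{01}^*\sigma_{12}^*\ev_{v_2}$, and $\ev_{v_2}$ is an equivalence.

Restriction to faces makes
\[
D_{p,q}(A)=\bigoplus_{\sigma}\C_q(\Gamma_\sigma)\qquad(\sigma\text{ an exit $p$-simplex of }A)
\]
a first quadrant double complex. Let $D(A)$ be its total complex, with the sign $(-1)^p$ on the boundary of $\C$. We filter by $p$. Lemma \ref{L: sections} identifies $E^1_{*,q}$, including its differential, with $C_*(A;\mc I_q)$. Thus we have a spectral sequence
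\begin{equation}\label{E: ss}
E^2_{p,q}=H_p(A;\mc I_q)\Longrightarrow H_{p+q}(D(A)).
\end{equation}
The maps $\ev^\sigma:\Delta^p\times\Gamma_\sigma\to P_A$, $(t,\Phi)\mapsto(\sigma(t),\Phi(t))$, are over $X$. By Lemma \ref{L: chains}(3), they define a chain map
\[
\theta_A:D(A)\to\C(P_A),\qquad \xi\sigma\mapsto\ev^\sigma_*(\iota_p\times\xi).
\]
Both \eqref{E: ss} and $\theta_A$ are natural in the base and with respect to the maps between the complexes \eqref{E: three}.

We need two properties of $D$, which parallel Lemmas \ref{L: chains}(2) and \ref{L: cylinder}.

\begin{lemma}\label{L: MV}
If $A$ is the union of open sets $U$ and $V$, then $D(U)+D(V)\subset D(A)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Call an affine map $\alpha:\Delta^r\to\Delta^p$ \emph{monotone} if the heights of $\alpha(v_0),\dots,\alpha(v_r)$ are nondecreasing. The height of $\alpha(t)$ then depends only on that of $t$. So $\sigma\alpha$ is an exit simplex whenever $\sigma$ is, and composition with $\alpha$ gives a map $\Gamma_\sigma\to\Gamma_{\sigma\alpha}$ over $X$, functorially in $\alpha$.

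Barycentric subdivision and its chain homotopy to the identity are defined inductively by coning affine chains to the barycenter. We place the barycenter last in each cone. Since it has maximal height, both operators are combinations of monotone maps. They therefore act on each row $D_{*,q}(A)$, preserving $D_{*,q}(U)$ and $D_{*,q}(V)$. The usual argument with small simplices \cite[Proposition 2.21]{Ha} shows that the inclusion is a quasi-isomorphism on each row, and hence on the total complexes.
\end{proof}

\begin{lemma}\label{L: Dcyl}
Let $f:A\times I\to X$ be a base whose tracks are exit paths, and suppose that $f(A\times0)$ lies in one stratum. Then $D(A\times0)\to D(A\times I)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
By \eqref{E: ss}, it is enough to prove the same for $C_*(\,\cdot\,;\mc M)$, where $\mc M$ is a system of coefficients on $A\times I$. For an exit simplex $\sigma=(\sigma',\sigma'')$ of $A\times I$, put $\tilde\sigma(t,u)=(\sigma'(t),u\sigma''(t))$. For $u>0$, the point $f\tilde\sigma(t,u)$ lies in the stratum of $f\sigma(t)$. For $u=0$, it lies in the stratum containing $f(A\times0)$.

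Write $v_j$ and $w_j$ for the vertices of $\Delta^p\times0$ and $\Delta^p\times1$. It follows that the restrictions of $\tilde\sigma$ to the simplices $[v_0,\dots,v_j,w_j,\dots,w_p]$ are exit simplices. All of them have last vertex $\sigma(v_p)$, so we may define
\[
\Pi(m\sigma)=\sum_j(-1)^jm\,\tilde\sigma|[v_0,\dots,v_j,w_j,\dots,w_p].
\]
The standard prism computation gives $\bd\Pi+\Pi\bd=\id-\varrho$, where
\[
\varrho(m\sigma)=\big((\tilde\sigma|[v_p,w_p])^*m\big)\,\tilde\sigma|[v_0,\dots,v_p].
\]
The chain map $\varrho$ takes values in $C_*(A\times0;\mc M)$ and is the identity there. So it is a chain homotopy inverse to the inclusion.
\end{proof}

\section{The intersection homology of the neighborhoods of a pure subset}\label{S: theorem}

Let $Y$ be a pure subset, and put $P_y^\circ=P_y-e^{-1}Y$ for $y\in Y$. Taking $Z=Y$ in \eqref{E: three}, we obtain three systems of coefficients on $Y$. We denote them by $\mc{IH}_q(P^\circ)$, $\mc{IH}_q(P)$, and $\mc{IH}_q(P,P^\circ)$. Their stalks are $IH_q(P^\circ_y)$, $IH_q(P_y)$, and $IH_q(P_y,P^\circ_y)$.

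\begin{theorem}\label{T: main}
Let $Y$ be a pure subset of a homotopically stratified space $X$, and let $\bar p$ and $\mc G$ be arbitrary. The inverse systems $IH_i(N-Y)$ and $IH_i(N)$, indexed by the neighborhoods of $Y$, are stable. There are first quadrant spectral sequences
\begin{align*}
H_p(Y;\mc{IH}_q(P^\circ))&\Longrightarrow\varprojlim IH_{p+q}(N-Y),\\
H_p(Y;\mc{IH}_q(P))&\Longrightarrow\varprojlim IH_{p+q}(N),\\
H_p(Y;\mc{IH}_q(P,P^\circ))&\Longrightarrow IH_{p+q}(X,X-Y),
\end{align*}
beginning with the indicated $E^2$ terms. There is a map from the first to the second that is induced on $E^2$ by $P^\circ_y\subset P_y$ and on the abutments by $N-Y\subset N$. If $N$ is an NSDRN of $Y$, the two limits project isomorphically onto $IH_*(N-Y)$ and $IH_*(N)$.
\end{theorem}

The theorem rests on the following proposition.

\begin{proposition}\label{P: theta}
If $A$ is a relatively open subset of a pure subset, then $\theta_A:D(A)\to\C(P_A)$ is a quasi-isomorphism.
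\end{proposition}

\begin{proof}[Proof of Theorem \ref{T: main}, assuming Proposition \ref{P: theta}]
The proposition shows that the spectral sequence \eqref{E: ss} for $A=Y$ abuts to $\Hs_*(P_Y)$. The set $Y$ is tame by Theorem \ref{T: QH}(1). So by Proposition \ref{P: germ}, the system $\Hs_*(N)$ is stable with value $\Hs_*(P_Y)$, and this value is attained on any NSDRN. Now let $\C$ be each of the complexes \eqref{E: three}. In the third case, $\Hs_*(N)\cong IH_*(X,X-Y)$ for every open $N$, by excision. All of the constructions are natural with respect to the inclusion of the first complex in the second, which gives the map of spectral sequences.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P: theta}]
For any base $A$, let $K(A)$ be the homology of the mapping cone of $\theta_A$. The functor $K$ has Mayer-Vietoris sequences for open covers, by Lemmas \ref{L: chains}(2) and \ref{L: MV}. Since chains have compact support, it takes disjoint unions to direct sums. If $A$ is a point $x$, then \eqref{E: ss} is concentrated in the column $p=0$, on which $\theta$ is the identity of $\C(P_x)$. So $K(x)=0$.

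\emph{Step 1: $K(A)=0$ if $A$ is a CW complex and $f(A)$ lies in one stratum.}

First consider any bases that map into one stratum. Lemmas \ref{L: cylinder} and \ref{L: Dcyl} then apply to both ends of a cylinder. Hence, if $g_0,g_1:A'\to A$ are homotopic and $A'$ is made a base by $fg_0$ and $fg_1$ respectively, $g_0$ induces an isomorphism on $\Hs_*(P_{(\cdot)})$ exactly when $g_1$ does. The same holds for $H_*(D(\cdot))$.

Suppose that $g:A'\to A$ has a homotopy inverse $g'$. In the sequence
\[
A'\xrightarrow{g}A\xrightarrow{g'}A'\xrightarrow{g}A,
\]
make each space a base by pulling back from the last. Both composites of consecutive maps induce isomorphisms, so all three maps do. Thus a map of such bases that is a homotopy equivalence induces isomorphisms in both theories, and hence on $K$.

Now let $A$ be a CW complex of dimension $d>0$. Cover it by the union of its open $d$-cells and the complement of their centers. These two sets and their intersection are homotopy equivalent to complexes of lower dimension. So $K(A)=0$ by induction, starting from discrete spaces. The infinite-dimensional case follows by taking the direct limit over the skeleta.

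\emph{Step 2: $K(A)=0$ for every base such that $f(A)$ lies in one stratum.}

Let $\kappa_A:BA\to A$ be the natural weak equivalence from the realization of the singular complex of $A$. It induces isomorphisms on homology with local coefficients, and hence on $H_*(D(\cdot))$ by \eqref{E: ss}. By Step 1, it remains to show that $\kappa_{A*}:\Hs_*(P_{BA})\to\Hs_*(P_A)$ is an isomorphism.

A singular simplex of $P_A$ is a pair $(\alpha,\beta)$ of simplices in $A$ and $P$. Replace $\alpha$ by its characteristic map into $BA$. This operation commutes with faces and does not change $e\beta$, so it preserves allowability and coefficients. It therefore gives a chain map $s_A:\C(P_A)\to\C(P_{BA})$, natural in $A$, with $\kappa_{A*}s_A=\id$. In particular, $\kappa_{A*}$ is onto in homology. Naturality with respect to $\kappa_A$ gives
\[
s_A\kappa_{A*}=(B\kappa_A)_*s_{BA}.
\]
The maps $B\kappa_A$ and $\kappa_{BA}$ from $BBA$ to $BA$ are maps of bases. They are weak equivalences of CW complexes, so they induce isomorphisms by Step 1. Since $\kappa_{BA*}s_{BA}=\id$, so does $s_{BA}$. Hence $s_A\kappa_{A*}$ is an isomorphism in homology, and $\kappa_{A*}$ is injective.

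\emph{Step 3: the general case.}

Let $A$ be open in a pure subset $Y$. We use induction on the number of strata that $A$ meets, the case of the empty set being trivial. Let $S$ be minimal among these strata. Then $A\cap S=A\cap\bar S$ is closed in $A$.

By Theorem \ref{T: QH}(1), there is a nearly stratum-preserving deformation $r$ of an open neighborhood of $\bar S$ to $\bar S$. The track of a point of $Y$ stays in $Y$, because $Y$ is pure. So the points of $A$ whose tracks are defined and lie in $A$ form an open neighborhood $V$ of $A\cap S$ in $A$, and $r(V\times0)\subset S$.

By induction, $K(A-S)=K(V-S)=0$. The Mayer-Vietoris sequence of $A=V\cup(A-S)$ then shows that $K(V)\to K(A)$ is an isomorphism. On the other hand, the inclusion of $V$ factors through maps of bases
\[
V=V\times1\subset V\times I\xrightarrow{r}A.
\]
By Lemmas \ref{L: cylinder} and \ref{L: Dcyl} and Step 2, $K(V\times I)\cong K(V\times0)=0$. So the isomorphism $K(V)\to K(A)$ is zero, and $K(A)=0$.
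\end{proof}

\begin{remark}
Suppose that $Y$ is the bottom stratum of a stratified PL-pseudomanifold. Then $P^\circ_y=\mc L_y$, and the stalks in the first two spectral sequences are $IH_q(L)$ and $IH_q(cL)$. The homotopy $\Lambda(\gamma,\cdot,s)$ lifts $\gamma$, so the monodromy is that of the homotopy link fibration. An open regular neighborhood is an NSDRN by \cite[Lemma 6.2]{F03}. Thus we recover the main theorem of \cite{F03}.
\end{remark}

For open $U\subset X$, the maps $D(U)\to\C(P_U)\leftarrow\C(U)$ are natural quasi-isomorphisms, by Propositions \ref{P: theta} and \ref{P: germ}(1). Passing to quotients gives the form of the theorem that we will use next.

\begin{corollary}\label{C: pairs}
For open $U\subset X$, there is a spectral sequence, natural in $U$,
\[
E^2_{p,q}=H_p(X,U;\mc I_q)\Longrightarrow H_{p+q}(\C(X)/\C(U)).
\]
\end{corollary}

\section{The Deligne sheaf and Poincar\'e duality}\label{S: duality}

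By a \emph{homology $m$-manifold} we mean a locally compact, separable, finite-dimensional ANR $S$ whose integral local homology is that of $\R^m$. Its orientation sheaf $\mc O_S$ is locally constant \cite{Br69}. Throughout this section, $X$ is a \emph{homology MHSS}. This means that $X$ is locally compact, separable, and homotopically stratified, that each stratum $S$ is a homology manifold of dimension $n-\codim S$, and that $S<T$ implies $\dim S<\dim T$. Such a space is finite-dimensional, and every MHSS is an example. We write $\mc O$ for the orientation sheaf of $X-\Sigma$ and $i_S:S\to X$ for the inclusion of a stratum.

Let $\mc F=\mc F_{\bar p}(\mc G)$ be the sheaf of singular intersection chains, that is, the sheafification of $V\mapsto IC_{n-*}(X,X-\bar V)$. By \cite[\S3]{F07b} (see also \cite{F10}), its formation commutes with restriction to open sets up to quasi-isomorphism, and for open $U$ we have
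\begin{equation}\label{E: hyper}
\HH^i_c(U;\mc F)\cong IH_{n-i}(U),\qquad\HH^i(U;\mc F)\cong IH^\infty_{n-i}(U).
\end{equation}
The first isomorphism comes from regarding a chain in $U$ as a compactly supported section, and so it is natural for inclusions. In the second, $IH^\infty$ is defined by locally finite chains.

A complex of sheaves is \emph{constructible} if it is cohomologically bounded and its cohomology sheaves are locally constant on each stratum; we impose no finiteness on the stalks. A bounded complex $\mc A$ is a \emph{$\bar p$-Deligne sheaf with coefficients $\mc E$} if $\mc A|(X-\Sigma)$ is the local system $\mc E$ in degree $0$ and, for every singular $S$,
\begin{equation}\label{E: axioms}
\mc H^i(i_S^*\mc A)=0\ \text{ for }i>\bar p(S),\qquad\mc H^i(i_S^!\mc A)=0\ \text{ for }i\le\bar p(S)+1.
\end{equation}
Given the first condition, the second says that the attaching map $\mc H^i(\mc A)_x\to\varinjlim_{U\ni x}\HH^i(U-\bar S;\mc A)$ is an isomorphism for $x\in S$ and $i\le\bar p(S)$.

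These axioms determine $\mc A$ up to isomorphism in the derived category, with no constructibility assumption. It is obtained from $\mc E$ by Deligne's process of pushing forward and truncating, one stratum at a time \cite[Proposition 1.4.14]{BBD}. Moreover, a morphism of $\bar p$-Deligne sheaves that is an isomorphism off $\Sigma$ is an isomorphism. Indeed, at a maximal stratum $S$ in the support of its cone, $i_S^*$ and $i_S^!$ of the cone would agree, and would lie both in degrees $\le\bar p(S)$ and in degrees $>\bar p(S)$.

\begin{theorem}\label{T: duality}
Let $X$ be a homology MHSS, and let $\bar p$ and $\bar q$ be complementary perversities.
\begin{enumerate}
\item $\mc F_{\bar p}(\mc G)$ is constructible and is a $\bar p$-Deligne sheaf with coefficients $\mc G\otimes\mc O$.
\item For every injective $R$-module $J$,
\[
IH^{\bar q,\infty}_{n-i}(X;\Hom(\mc G,J)\otimes\mc O)\cong\Hom(IH^{\bar p}_i(X;\mc G),J).
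\]
\item If $R$ is noetherian and $\mc G$ has finitely generated stalks, then the modules $IH^{\bar p}_i(\mc L_x;\mc G)$, $x\in\Sigma$, are finitely generated. So is $IH^{\bar p}_i(X;\mc G)$ if $X$ is compact.
\item Let $R$ be a principal ideal domain, and let $\mc G$ have finitely generated free stalks. Suppose that $IH^{\bar p}_{\bar q(S)}(\mc L_x;\mc G)$ is torsion free for every point $x$ of every singular stratum $S$. With $\mc G^\vee=\Hom(\mc G,R)$, there are exact sequences
\begin{multline*}
0\to\Ext(IH^{\bar p}_{i-1}(X;\mc G),R)\to IH^{\bar q,\infty}_{n-i}(X;\mc G^\vee\otimes\mc O)\\
\to\Hom(IH^{\bar p}_i(X;\mc G),R)\to0.
\end{multline*}
\end{enumerate}
\end{theorem}

The hypothesis in (4) is the condition of Goresky and Siegel \cite{GS}, stated for homotopy links as in \cite{F09}. We prepare for the proof with three lemmas. The first replaces the distinguished neighborhoods of a pseudomanifold.

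\begin{lemma}\label{L: local}
Let $x\in S$, let $U$ run through the open neighborhoods of $x$, and let $h$ be an invariant functor with values in modules.
\begin{enumerate}
\item If $h$ is covariant, then $\{h(U)\}$ is stable with value $h(P_x)$. The neighborhood $U'\subset U$ in the definition of stability can be chosen independently of $h$.
\item If $h$ is contravariant, then the sheaf associated with $U\mapsto h(U)$ has stalk $h(P_x)$ at $x$ and is locally constant on $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify $h(U)$ with $h(P_U)$ by Proposition \ref{P: germ}(1). Since $S$ is locally contractible, $x$ has an open neighborhood $B$ in $S$ with a continuous family of paths $\lambda_b$ in $U\cap S$ from $x$ to $b\in B$. Let $r$ be a nearly stratum-preserving deformation of a neighborhood of $\bar S$ to $\bar S$. As $B$ is open in $\bar S$, we can choose an open $U'\ni x$ such that $r(U'\times I)\subset U$ and $r(U'\times0)\subset B$. Define $\phi:P_{U'}\to P_x$ by
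\[
\phi(\omega)=\lambda_b\cdot(r_a\cdot\omega),\qquad a=\omega(0),\quad b=r_a(0).
\]
This map has two properties.
\begin{itemize}
\item[(a)] The composite $P_{U'}\to P_x\subset P_U$ is homotopic over $X$ to the inclusion. Use $\Lambda(\lambda_b,r_a\cdot\omega,s)$ and then $\Lambda(r_a,\omega,s)$.
\item[(b)] For each $y\in U'\cap S$, the restriction $\phi|P_y=\lambda_y^*c_y^*$ is an equivalence, by Lemma \ref{L: cylinder}.
\end{itemize}
Part (1) follows from (a) and the case $y=x$ of (b). Dually, $\varinjlim h(P_U)\cong h(P_x)$ for contravariant $h$, and this holds at every point. By (b), the composite $h(P_x)\to h(P_{U'})\to h(P_y)$ is an isomorphism onto the stalk at every $y\in U'\cap S$. So the sheaf is constant on $U'\cap S$.
\end{proof}

\begin{lemma}\label{L: generate}
If $\mc M$ is a local system on a stratum $T$, then $Ri_{T*}\mc M$ is constructible. These complexes generate the constructible complexes as a triangulated category. If $\mc A$ is constructible, then $i_S^!\mc A$ is bounded with locally constant cohomology for every stratum $S$.
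\end{lemma}
\begin{proof}
Sheaf and singular cohomology agree on open subsets of $T$. So the first assertion is Lemma \ref{L: local}(2) for $h(E)=H^i(e^{-1}T;e^*\mc M)$; boundedness holds because $T$ is finite-dimensional.

Locally constant sheaves on a locally contractible space are closed under kernels, cokernels, extensions, and sums. So the constructible complexes form a triangulated category. Let $\mc A$ be constructible and supported in a pure subset $Z$, and let $T$ be a maximal stratum of $Z$. By truncation, $Ri_{T*}i_T^*\mc A$ is a finite extension of shifts of complexes $Ri_{T*}\mc M$. The cone of $\mc A\to Ri_{T*}i_T^*\mc A$ is therefore constructible, and it is supported in the pure subset $Z-T$. Induction on the number of strata of $Z$ gives the second assertion.

The third follows, because $i_S^!Ri_{T*}\mc M$ is $\mc M$ for $S=T$ and is $0$ otherwise.
\end{proof}

\begin{lemma}\label{L: costalk}
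Let $\mc A$ be constructible, let $x$ lie in a stratum $S$ of dimension $m$, and let $a\in\Z$. Suppose that each open $U\ni x$ contains an open $U'\ni x$ such that $\HH^i_c(U';\mc A)\to\HH^i_c(U;\mc A)$ is zero for $i\le a+m$. Then $\mc H^i(i_S^!\mc A)_x=0$ for $i\le a$.
\end{lemma}
\begin{proof}
Choose a basis of compact neighborhoods $B_l$ of $x$ with $B_{l+1}\subset\operatorname{int}B_l$. Since $X-x$ is the increasing union of the open sets $X-B_l$, there are exact sequences
\[
0\to{\varprojlim}^1\HH^{i-1}_{B_l}(X;\mc A)\to\HH^i_{\{x\}}(X;\mc A)\to\varprojlim\HH^i_{B_l}(X;\mc A)\to0.
\]
The map $\HH^i_{B_{l+1}}\to\HH^i_{B_l}$ factors through $\HH^i_c(\operatorname{int}B_l;\mc A)$. So the towers are pro-zero, and $\HH^i_{\{x\}}(X;\mc A)=0$, for $i\le a+m$.

For a local system $\mc M$ on $S$, the module $H^j(S,S-x;\mc M)$ is isomorphic to $\mc M_x$ for $j=m$ and vanishes otherwise. By Lemma \ref{L: generate} and the hypercohomology spectral sequence,
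\[
\HH^i_{\{x\}}(X;\mc A)=\HH^i_{\{x\}}(S;i_S^!\mc A)\cong\mc H^{i-m}(i_S^!\mc A)_x.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: duality}]
(1) Off $\Sigma$, the cohomology sheaves of $\mc F$ are ordinary local homology sheaves, so there $\mc F$ is $\mc G\otimes\mc O$ in degree $0$.

Let $S$ be a singular stratum of codimension $k$ and dimension $m$. To study $\mc F$ near $S$, we replace $X$ by the open union of the strata $T\ge S$. This is again a homology MHSS, and $S$ is closed in it. Let $\C$ be the third complex of \eqref{E: three}, with $Z=S$. The system $\mc I_q$ vanishes off $S$, and on $S$ it is a local system with stalks $IH_q(P_x,\mc L_x)$. An exit simplex whose last vertex is in $S$ lies entirely in $S$. So Corollary \ref{C: pairs} gives spectral sequences, natural in the open set $V$,
\[
H_p(S,S-\bar V;\mc I_q)\Longrightarrow H_{p+q}(\C(X)/\C(X-\bar V)).
\]
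We sheafify and restrict to $S$. The $E^2$ term becomes $\mc O_S\otimes\mc I_q$ for $p=m$ and is zero otherwise. The quotient map $IC_*(X,X-\bar V)\to\C(X)/\C(X-\bar V)$ is an isomorphism on stalks at $x\in S$, since $X-S\subset X-x$. Hence
\[
\mc H^i(\mc F)|S\cong\mc O_S\otimes\mc I_{k-i},
\]
which is locally constant. By Lemma \ref{L: cone} and the exact sequence of the pair $(P_x,\mc L_x)$,
\begin{equation}\label{E: stalk}
\mc H^i(\mc F)_x\cong
\begin{cases}
IH_{k-1-i}(\mc L_x),&i\le\bar p(S),\\
0,&i>\bar p(S).
\end{cases}
\end{equation}

Next we check that $\mc F$ is cohomologically bounded below. Assume inductively that it is so on the strata $T>S$, say with cohomology in degrees $\ge-b$. By \eqref{E: hyper}, $IH_j(U-S)=0$ for $j>n+b$ and every small open $U\ni x$. The module $IH_j(\mc L_x)$ embeds in $IH_j(U-S)$ by Lemma \ref{L: local}(1). So \eqref{E: stalk} gives a lower bound on $S$ as well. Thus $\mc F$ is constructible, and it satisfies the first condition of \eqref{E: axioms}.

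Finally, by Lemmas \ref{L: local}(1) and \ref{L: cone}, each $U\ni x$ contains a $U'$ such that $IH_{n-i}(U')\to IH_{n-i}(U)$ is zero whenever $n-i>\bar q(S)$, that is, whenever $i\le m+\bar p(S)+1$. By \eqref{E: hyper} and Lemma \ref{L: costalk}, the second condition of \eqref{E: axioms} holds.

(2) Choose a bounded complex $\mc K$ of c-soft sheaves representing $\mc F_{\bar p}(\mc G)$. For an injective module $J$, or a bounded complex of injective modules, we form the Verdier dual
\[
\mc D_J:\ U\mapsto\Hom(\Gamma_c(U;\mc K)[n],J).
\]
This is a bounded complex of flabby sheaves; see \cite[\S V.7]{Bo}. For an injective module, \eqref{E: hyper} gives
\begin{equation}\label{E: dual}
\HH^i(U;\mc D_J)=\Hom(IH^{\bar p}_i(U;\mc G),J).
\end{equation}
So $\mc D_J$ is $\Hom(\mc G,J)$ off $\Sigma$. Let $x$ lie in a singular stratum $S$. By Lemma \ref{L: local}(2), the attaching map at $x$ is
\[
\Hom(IH^{\bar p}_i(P_x),J)\to\Hom(IH^{\bar p}_i(\mc L_x),J).
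\]
By Lemma \ref{L: cone}, it is an isomorphism for $i\le\bar q(S)$, and its source vanishes for $i>\bar q(S)$. So $\mc D_J$ is a $\bar q$-Deligne sheaf with coefficients $\Hom(\mc G,J)$. By (1) and uniqueness,
\begin{equation}\label{E: iso}
\mc D_J\cong\mc F_{\bar q}(\Hom(\mc G,J)\otimes\mc O).
\end{equation}
Taking hypercohomology gives (2).

(3) We derive finiteness from compatibility with direct sums, in the spirit of \cite{Bw}. Let $J_1,J_2,\dots$ be injective modules. Since $R$ is noetherian, $J=\bigoplus J_l$ is injective. Consider the natural map $\bigoplus\mc D_{J_l}\to\mc D_J$. It is an isomorphism off $\Sigma$, because the stalks of $\mc G$ are finitely generated.

By \eqref{E: iso}, its source is a uniformly bounded sum of intersection chain sheaves of perversity $\bar q$. So it is constructible and satisfies the first condition of \eqref{E: axioms} for $\bar q$. It satisfies the second by Lemma \ref{L: costalk}, since $\HH_c$ commutes with sums and the neighborhood $U'$ in Lemma \ref{L: local}(1) does not depend on the coefficients. Our map is thus a morphism of $\bar q$-Deligne sheaves, and so it is an isomorphism. Taking stalks, we find that
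\begin{equation}\label{E: sum}
\textstyle\bigoplus_l\Hom(M,J_l)\to\Hom(M,\bigoplus_lJ_l)
\end{equation}
is an isomorphism for $M=IH^{\bar p}_i(P_x)$. If $X$ is compact, taking hypercohomology gives the same for $M=IH^{\bar p}_i(X)$.

A module $M$ with this property is finitely generated. Otherwise, it has a strictly increasing chain of submodules $M_l$, with union $M'$. Embed $M'/M_l$ in an injective module $J_l$. The resulting map $M'\to\bigoplus J_l$ extends to $M$ and has every component nonzero, contradicting \eqref{E: sum}.

To pass from $P_x$ to $\mc L_x$, decrease $\bar p$ on the stratum $S$ of $x$ until $\bar q(S)\ge i$. This does not change $IH^{\bar p}_i(\mc L_x)$, and Lemma \ref{L: cone} then identifies it with $IH^{\bar p}_i(P_x)$.

(4) Let $J$ be a two-term injective resolution of $R$. In place of \eqref{E: dual}, we have natural exact sequences
\[
0\to\Ext(IH^{\bar p}_{i-1}(U),R)\to\HH^i(U;\mc D_J)\to\Hom(IH^{\bar p}_i(U),R)\to0.
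\]
Off $\Sigma$, the complex $\mc D_J$ is $\mc G^\vee$. At a point $x$ of a singular stratum $S$, Lemma \ref{L: local}(2) gives corresponding sequences for the source and target of the attaching map, with $P_x$ and $\mc L_x$ in place of $U$. By Lemma \ref{L: cone} and the five lemma, the attaching map is an isomorphism for $i\le\bar q(S)$, and its source vanishes for $i>\bar q(S)+1$. In degree $\bar q(S)+1$, the source is $\Ext(IH^{\bar p}_{\bar q(S)}(\mc L_x),R)$. This is zero, since the module in question is torsion free by hypothesis and finitely generated by (3). So $\mc D_J\cong\mc F_{\bar q}(\mc G^\vee\otimes\mc O)$, and we take $U=X$.
\end{proof}

We also obtain a neighborhood spectral sequence with closed supports. In \cite{F07}, such a sequence is constructed for NSDRNs that satisfy an additional outward tameness condition.

\begin{corollary}
Let $Y$ be a pure subset of a homology MHSS, and let $N$ run through its open neighborhoods. There is a spectral sequence
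\[
E_2^{p,q}=H^p(Y;\mc H^q(\mc F)|Y)\Longrightarrow\varinjlim IH^\infty_{n-p-q}(N),
\]
whose coefficient sheaves are locally constant on strata, with stalks \eqref{E: stalk} at singular points. Every open NSDRN $N$ of $Y$ has $IH^\infty_*(N)$ equal to the limit.
\end{corollary}
\begin{proof}
Since $Y$ is closed in a metric space, $\varinjlim\HH^*(N;\mc A)=\HH^*(Y;\mc A|Y)$ for every bounded complex $\mc A$. So the first assertion is the hypercohomology spectral sequence of $\mc F|Y$.

Let $N$ be an open NSDRN. For $\mc A=Ri_{T*}\mc M$, the restriction $\HH^*(N;\mc A)\to\HH^*(Y;\mc A|Y)$ is an isomorphism, by Proposition \ref{P: germ}(2) with $h(E)=H^*(e^{-1}T;e^*\mc M)$. By Lemma \ref{L: generate}, it is an isomorphism for all constructible complexes, including $\mc F$.
\end{proof}

\appendix

\section{A pure subset for which no neighborhood attains the limit}

Here we show that the inverse limits in Theorem \ref{T: main} cannot be avoided.

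\begin{proposition}
There is a compact homotopically stratified space $X$ with two strata, a point $y$ and a locally finite $2$-complex, with the following property. Give $y$ codimension $3$, and use the zero perversity and integer coefficients. Then $IH_1(N)\cong IH_1(N-y)\ne0$ for every neighborhood $N$ of $y$, open or not, although both inverse limits are zero. In particular, $y$ has no NSDRN.
\end{proposition}
\begin{proof}
Let $g:S^1\to S^1$ be a piecewise linear map that is onto and null-homotopic; for instance, go once around the circle and then back. Take circles $C_0,C_1,\dots$, and let $M_i$ be the mapping cylinder of $g:C_{i+1}\to C_i$. Glue these along the circles to form $W=\bigcup_{i\ge0}M_i$. Let $X=W\cup\{y\}$ be the one-point compactification.

We first check that $X$ is homotopically stratified. The fibration condition is vacuous over a point. Replacing $g$ by a constant map changes each $M_i$ by a homotopy equivalence relative to both ends, so it does not change the proper homotopy type of $W$. The new space is $C_0$ with an infinite chain of disks attached, and collapsing each disk to a radius shows that $W$ is properly homotopy equivalent to $C_0\vee[0,\infty)$.

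Compactifying, we obtain stratum-preserving maps $\phi:X\to C_0\vee[0,\infty]$ and $\psi$ in the other direction, together with a stratum-preserving homotopy from $\psi\phi$ to the identity. For $x\in\phi^{-1}((0,\infty])$, follow the image under $\psi$ of the segment from $\infty$ to $\phi(x)$, and then the track of $x$ under the homotopy. These are exit paths from $y$ to $x$. They depend continuously on $x$, and the path for $x=y$ is constant. So $y$ is tame.

Allowable chains of dimension at most $2$ miss $y$, so $IH_1(N)=IH_1(N-y)=H_1(N-y)$. The sets $W_i=\bigcup_{j\ge i}M_j$ are cofinal among the deleted neighborhoods. Each has the homology of $C_i$, and $H_1(W_{i+1})\to H_1(W_i)$ is zero. Hence the inverse limits vanish.

Now let $N$ be any neighborhood of $y$, and let $i$ be least such that $W_i\subset N$. If $i=0$, then $H_1(N-y)=H_1(W)=\Z$. Suppose that $i>0$. A fundamental cycle $z$ of $C_i$ bounds a chain $\tau$ in $M_{i-1}$, the sum of the cylinder on $z$ and a chain in $C_{i-1}$. This chain generates $H_2(W,W-w)\cong\Z$ at every point $w$ of the open annulus $M_{i-1}-(C_i\cup C_{i-1})$.

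Suppose that $z$ also bounds a chain $\tau'$ in $N-y$. Since $H_2(W)=0$, the chain $\tau'$ has the same nonzero local class as $\tau$ at each such $w$. Its support therefore contains the open annulus. The support is compact, so it contains the closure of the annulus, which is all of $M_{i-1}$ because $g$ is onto. Then $W_{i-1}\subset N$, contrary to the choice of $i$. So $z$ represents a nonzero element of $H_1(N-y)$.
\end{proof}

\end{document}
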